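\documentclass[11pt,a4paper]{amsart}

\usepackage{a4wide}
\usepackage{mathrsfs,amsmath,amssymb,amsthm}

\title[Langevin dynamics and momentum reversal]{Weighted $L^2$-decay of singular Langevin dynamics by momentum reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newtheorem{Assumption}{Assumption}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\Rev}{\mathcal{R}}
\newcommand{\LH}{L_{\mathrm{H}}}
\newcommand{\LOU}{L_{\mathrm{OU}}}
\newcommand{\LOD}{L_{\mathrm{OD}}}
\newcommand{\muOD}{\mu_{\mathrm{OD}}}
\newcommand{\Cc}{C_{\mathrm{c}}^\infty}
\newcommand{\rme}{\mathrm{e}}
\DeclareMathOperator{\Dom}{Dom}
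\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{abstract}
Camrud, Herzog, Stoltz and Gordina showed that underdamped Langevin dynamics with a possibly singular potential converges exponentially fast in $L^2(d\mu)$ and in Lyapunov-weighted spaces $L^2(W^*d\mu)$, at an explicit rate of order $\min(\gamma,\gamma^{-1})$ in the friction~$\gamma$. We give a short, self-contained proof of their two theorems. Momentum reversal reduces the decay to the static inequality $\|f\|\leq K\|Lf\|$, which is obtained by testing $Lf$ against a function linear in the momentum. The proof uses no modified norm, no space-time inequality, no hypoelliptic regularity and no core for the Langevin generator.
\end{abstract}

\maketitle

\section{Introduction}

Langevin dynamics is a standard way of sampling the Gibbs measure $\mu\propto\rme^{-H}$ of a Hamiltonian
\[
H(q,p)=\frac{|p|^2}{2}+U(q).
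\]
In molecular models the potential $U$ is infinite when two particles collide. One therefore wants rates of convergence which tolerate singularities and which show the role of the friction~$\gamma$.

For potentials of polynomial type, exponential ergodicity was proved with Lyapunov functions in~\cite{Wu,MSH,Talay}. Rates in Hilbert norms came from Villani's hypocoercivity~\cite{Villani} and from the modified $L^2$ norm of H\'erau~\cite{Herau} and Dolbeault, Mouhot and Schmeiser~\cite{DMS}. The condition $|\nabla^2U|\leq C(1+|\nabla U|)$ used in~\cite{Villani,DMS} rules out singularities. Lennard-Jones systems satisfy instead
\begin{equation}\label{eq:growth}
|\nabla^2U|\leq\varepsilon|\nabla U|^2+C_\varepsilon\qquad\text{for every }\varepsilon>0,
\end{equation}
and were treated in weighted total variation in~\cite{HM} and in a weighted $H^1$ norm in~\cite{BGH}. Under~\eqref{eq:growth}, Camrud, Herzog, Stoltz and Gordina~\cite{CHSG} then proved decay in $L^2(d\mu)$ and in $L^2(W^*d\mu)$ at a rate of order $\min(\gamma,\gamma^{-1})$. These are the results we reprove.

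The proof in~\cite{CHSG} adds a small multiple of a corrector operator to the scalar product. It estimates this operator and four of its products with parts of the generator~$L$, and tunes the small parameter by an eigenvalue computation. Justifying these steps near the singularities takes H\"ormander's theorem, a Feynman--Kac construction, moment bounds and truncations in phase space. Chen, Grothaus and Pfohl~\cite{CGP} extend the method to other singular models, provided that test functions form a core for~$L$. Its shortest version known to us is that of Fan, Li and Lu~\cite{FLL}, for nonsingular potentials with Hessian bounded below. It retains the corrector estimates and the tuning, and quotes a core theorem. A second family of proofs~\cite{AAMN,CLW,EGHLM} rests on space-time Poincar\'e inequalities, whose explicit forms require solving a divergence equation with boundary conditions in time.

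Our proof replaces these constructions by one inequality. Let $P_t$ be the semigroup, $\Rev$ the map which reverses the momentum, and $\Pi$ the average over the momentum. The symmetry $P_t^*=\Rev P_t\Rev$ gives in two lines
\begin{equation}\label{eq:doubling}
\|P_t\phi\|^2\leq\langle P_{2t}\phi,\Rev\phi\rangle+2\|(1-\Pi)P_t\phi\|^2 .
\end{equation}
The last term is what the friction dissipates. The other term on the right is \emph{linear} in the semigroup, so its time integral solves a Poisson equation. A static bound $\|f\|\leq K\|Lf\|$ on centered functions thus yields exponential decay at the rate $(K+2/\gamma)^{-1}$. In proving the static bound we only differentiate explicit test functions supported away from the singularities, so the regularity of $P_t\phi$ never comes up.

Several ingredients are borrowed. The form $\langle f,\Rev g\rangle$ was used in spectral problems by H\'erau, Hitrik and Sj\"ostrand~\cite{HHS}. The idea of combining it with the dissipation of odd functions comes from Sun~\cite{Sun}, who bounds the resolvent at nonreal points in this way for smooth potentials on $\R^d$. Inequality~\eqref{eq:doubling} is a counterpart of that argument in the time variable, which we have not seen elsewhere. Also close is the work of Ye, Wang and Zhang~\cite{YWZ}. Under a lower curvature bound, where exponential decay is already known, they use the resolvent on the imaginary axis to show that the relaxation time is comparable to the worst asymptotic variance plus~$\gamma^{-1}$. Direct bounds on $L^{-1}$ are due to Bernard, Fathi, Levitt and Stoltz~\cite{BFLS}; see also~\cite{EL} on the singular value gap. Our test function is the one underlying the corrector of~\cite{DMS}. We bound its Hessian as in~\cite{CLW,CHSG}, by Bochner's formula and a Hardy inequality of the kind found in~\cite{Villani}. The form of the Lyapunov function is taken from~\cite{HM,BGH,CHSG}. No result of these papers is used without proof.

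Section~\ref{sec:setting} gives the hypotheses and the two theorems. Section~\ref{sec:general} derives the decay estimates from Proposition~\ref{prop:key}, and Section~\ref{sec:scalings} treats the dependence on the friction. Proposition~\ref{prop:key} is proved in Section~\ref{sec:aux}.

\section{Setting and statement of the results}
\label{sec:setting}

\subsection{The dynamics and the assumptions}

For $\gamma>0$ and a standard Brownian motion $B_t$ in~$\R^d$, consider
\begin{equation}\label{eq:sde}
dq_t=p_t\,dt,\qquad dp_t=-\nabla U(q_t)\,dt-\gamma p_t\,dt+\sqrt{2\gamma}\,dB_t .
\end{equation}
Here $U:\R^d\to[0,+\infty]$, and $x_t=(q_t,p_t)$ evolves in $\X=\OO\times\R^d$, where $\OO=\{U<\infty\}$ is nonempty. The following hypotheses are those of~\cite{CHSG}. They are in force throughout.

\begin{Assumption}\label{ass:basic}
\leavevmode
\begin{itemize}
\item[(i)] $U$ is smooth on $\OO$.
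\item[(ii)] $\OO$ is connected, and each $\OO_k=\{U<k\}$ is open and relatively compact in $\OO$.
\item[(iii)] $\rme^{-U}$ is integrable on $\OO$.
\item[(iv)] $|\nabla U(q)|\to\infty$ as $U(q)\to\infty$ with $q\in\OO$.
\end{itemize}
\end{Assumption}

\begin{Assumption}\label{ass:growth}
Condition~\eqref{eq:growth} holds on $\OO$, where $|\nabla^2U|$ is the operator norm.
\end{Assumption}

The generator of~\eqref{eq:sde} is $L=\LH+\gamma\LOU$, with
\[
\LH=p\cdot\nabla_q-\nabla U\cdot\nabla_p,\qquad \LOU=\Delta_p-p\cdot\nabla_p .
\]
Since $LH\leq\gamma d$ and the sublevel sets of $H$ are compact in $\X$, solutions stay in $\X$ for all times, by the usual nonexplosion test~\cite{Khas}. We set $P_t\phi(x)=\E_x[\phi(x_t)]$ and let $\mu$ be the probability measure on $\X$ with density proportional to $\rme^{-H}$.

All functions are real valued. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(d\mu)$, summing over components for vectors and matrices. For a weight $w\geq0$ we put $\|\phi\|_w^2=\int\phi^2w\,d\mu$. A function is \emph{centered} if its $\mu$-integral vanishes.

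\subsection{Statement of the results}

\subsubsection*{Generators.}
Let $(\Rev f)(q,p)=f(q,-p)$. Let $\Pi$ be integration in $p$ against the standard Gaussian, that is, the orthogonal projection onto functions of~$q$. Integration by parts shows that the formal adjoint of $L$ in $L^2(d\mu)$ is
\[
L^*=-\LH+\gamma\LOU=\Rev L\Rev .
\]
The overdamped generator $\LOD=\Delta_q-\nabla U\cdot\nabla_q$ satisfies $\langle\LOD u,v\rangle=-\langle\nabla u,\nabla v\rangle$ on $\Cc(\OO)$.

\subsubsection*{Lyapunov functions.}
We keep the classes of weights used in~\cite{CHSG}.

\begin{Definition}
For $\alpha,\beta>0$, the class $\mathscr W_{\alpha,\beta}(L^*)$ consists of the functions $W^*\in C^2(\X;(0,\infty))$ such that
\[
L^*W^*\leq-\alpha W^*+\beta
\]
and $W^*+|\nabla_pW^*|\leq C\rme^{(1-\delta)H}$ for some $C>0$ and $\delta\in(0,1)$. Those whose sublevel sets are compact in $\X$ form the class $\mathscr S_{\alpha,\beta}(L^*)$.
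\end{Definition}

\subsubsection*{Constants.}
The rate depends on $U$ through two numbers. The first is the Poincar\'e constant of the $q$-marginal $\muOD$ of $\mu$, namely the largest $\rho$ such that
\[
\rho\operatorname{Var}_{\muOD}(v)\leq\|\nabla v\|^2\qquad\text{for all }v\in\Cc(\OO).
\]
It is positive by Lemma~\ref{lem:OD} below. The second is any $\sigma>0$ such that
\begin{equation}\label{eq:sigma}
|\nabla^2U|\leq\tfrac1{16}\left(|\nabla U|^2+\sigma\right),\qquad
\Delta U\leq\tfrac14\left(|\nabla U|^2+\sigma\right).
\end{equation}
For instance, any $\sigma>C_\varepsilon/\varepsilon$ with $\varepsilon=1/(16d)$ will do.

\subsubsection*{Decay in $L^2(d\mu)$.}
The first result is~\cite[Theorem~1]{CHSG}, with the rate in closed form.

\begin{Theorem}\label{thm:plain}
Under Assumptions~\ref{ass:basic} and~\ref{ass:growth}, let $\gamma>0$ and
\begin{equation}\label{eq:lambda}
\lambda=\frac{\gamma\rho}{\gamma^2+2\gamma\sqrt\rho+7\rho+\sigma/2}.
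\end{equation}
\begin{itemize}
\item[(i)] Every centered $\phi\in L^2(d\mu)$ satisfies $\|P_t\phi\|\leq\sqrt{\rme}\,\rme^{-\lambda t}\|\phi\|$ for all $t\geq0$.
\item[(ii)] We have $\lambda\geq\overline\lambda\min\{\gamma,\gamma^{-1}\}$, where $\overline\lambda>0$ is the value of~\eqref{eq:lambda} at $\gamma=1$.
\end{itemize}
\end{Theorem}

\subsubsection*{Decay in weighted spaces.}
The second result is~\cite[Theorem~2]{CHSG}.

\begin{Theorem}\label{thm:weighted}
Under Assumptions~\ref{ass:basic} and~\ref{ass:growth}, let $\gamma>0$ and $\eta\in(0,1)$.
\begin{itemize}
\item[(i)] Let $W^*\in\mathscr W_{\alpha,\beta}(L^*)$ and $m=5\eta\lambda/\beta$. For every centered $\phi\in L^2(W^*d\mu)$ and all $t\geq0$,
\[
\|P_t\phi\|_{mW^*+1}\leq3\exp\left(-\min\left\{\lambda(1-\eta),\frac\alpha2\right\}t\right)\|\phi\|_{mW^*+1}.
\]
\item[(ii)] There is a function $W^*=\exp(\eta(H+\psi_\gamma))\in\mathscr S_{\alpha,\beta}(L^*)$ with $|\psi_\gamma|\leq\sqrt H$, $\alpha=\eta\gamma$ and
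\[
\beta\leq C\gamma\ \text{ if }\gamma\leq1,\qquad
\beta\leq C\gamma\mathscr M_\gamma\ \text{ if }\gamma\geq1,\qquad
\mathscr M_\gamma=\max_{|p|\leq D,\ |\nabla U|\leq D\gamma}W^* .
\]
The constants $C$ and $D$ do not depend on $\gamma$.
\end{itemize}
\end{Theorem}

\begin{Remark}
The statements in~\cite{CHSG} have $3$ in place of $\sqrt\rme$, the condition $\psi_\gamma=\mathrm o(H)$ in place of $|\psi_\gamma|\leq\sqrt H$, and $\gamma^3\mathscr M_\gamma$ in place of $\gamma\mathscr M_\gamma$. They therefore follow from those above.
\end{Remark}

\section{Proof of the general decay estimates}
\label{sec:general}

\subsection{Idea of the proof}

If $P_t$ were self-adjoint, we would have $\|P_t\phi\|^2=\langle P_{2t}\phi,\phi\rangle$, and the time integral of this quantity would be $\frac12\langle-L^{-1}\phi,\phi\rangle$. Langevin dynamics obeys the same identity for the indefinite form $\langle f,\Rev g\rangle$. This form differs from the scalar product only on functions that are odd in $p$, and those are damped by the friction. A bound on $L^{-1}$ therefore still bounds $\int_0^\infty\|P_t\phi\|^2dt$. Exponential decay follows as in Datko's theorem~\cite{Datko}, and Jensen's inequality carries it over to weighted norms.

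\subsection{Proof of parts (i) of the two theorems}

We need three facts, which are proved in Section~\ref{sec:aux}.

\begin{Proposition}\label{prop:key}
\leavevmode
\begin{itemize}
\item[(i)] The measure $\mu$ is invariant, $P_t$ is a strongly continuous contraction semigroup on $L^2(d\mu)$, and $P_t^*=\Rev P_t\Rev$. We denote its generator by $(L,\Dom(L))$.
\item[(ii)] Every $f\in\Dom(L)$ satisfies $\gamma\|(1-\Pi)f\|^2\leq-\langle Lf,f\rangle$.
\item[(iii)] Every centered $f\in\Dom(L)$ satisfies
\[
\|f\|\leq K\|Lf\|,\qquad K=\frac\gamma\rho+\frac2{\sqrt\rho}+\frac1\gamma\left(5+\frac{\sigma}{2\rho}\right).
\]
\end{itemize}
\end{Proposition}

The rate~\eqref{eq:lambda} is exactly $\lambda=(K+2/\gamma)^{-1}$.

\begin{proof}[Proof of Theorem~\ref{thm:plain}(i)]
Write $\phi_t=P_t\phi$. Since $\Rev P_t=P_t^*\Rev$, we have $\langle\phi_t,\Rev\phi_t\rangle=\langle\phi_{2t},\Rev\phi\rangle$. The self-adjoint operator $1-\Rev$ has norm $2$ and vanishes on functions of $q$, so $\langle\phi_t,(1-\Rev)\phi_t\rangle\leq2\|(1-\Pi)\phi_t\|^2$. Adding these two relations gives~\eqref{eq:doubling}.

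We integrate~\eqref{eq:doubling} over $[0,T]$. Proposition~\ref{prop:key}(ii) gives
\[
2\gamma\int_0^T\|(1-\Pi)\phi_t\|^2\,dt\leq\|\phi\|^2,
\]
first for $\phi\in\Dom(L)$, by differentiating $\|\phi_t\|^2$, and then for all $\phi$ by density. The function $f=\int_0^T\phi_{2t}\,dt$ is centered and lies in $\Dom(L)$, with $Lf=\frac12(\phi_{2T}-\phi)$. Hence, by Proposition~\ref{prop:key}(iii),
\[
\int_0^T\|\phi_t\|^2\,dt\leq\langle f,\Rev\phi\rangle+\frac{\|\phi\|^2}\gamma
\leq\frac K2\|\phi_{2T}-\phi\|\,\|\phi\|+\frac{\|\phi\|^2}\gamma .
\]
The right side is bounded in $T$, so the nonincreasing function $\|\phi_t\|$ tends to $0$. Letting $T\to\infty$ now gives $\int_0^\infty\|\phi_t\|^2dt\leq\|\phi\|^2/(2\lambda)$.

Put $I(t)=\int_t^\infty\|\phi_s\|^2ds$. The last bound, applied to $\phi_t$, reads $2\lambda I(t)\leq-I'(t)$. Therefore
\begin{equation}\label{eq:tail}
I(t)\leq\frac{\rme^{-2\lambda t}}{2\lambda}\|\phi\|^2 .
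\end{equation}
For $t\geq\tau:=1/(2\lambda)$, monotonicity gives $\|\phi_t\|^2\leq I(t-\tau)/\tau\leq\rme^{1-2\lambda t}\|\phi\|^2$. For $t\leq\tau$ the same bound holds because $P_t$ is a contraction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}(i)]
We may assume that $\|\phi\|_{mW^*+1}$ is finite. The function $W=\Rev W^*$ satisfies $LW\leq-\alpha W+\beta$. It\^o's formula for $\rme^{\alpha s}W(x_s)$, with localization and Fatou's lemma, gives $P_sW\leq\rme^{-\alpha s}W+\beta s$. The duality in Proposition~\ref{prop:key}(i) extends to nonnegative functions by monotone convergence. So Jensen's inequality yields, for $f\in L^2(d\mu)$,
\[
\|P_sf\|_{W^*}^2\leq\int P_s(f^2)\,W^*d\mu=\int f^2\,\Rev P_sW\,d\mu
\leq\rme^{-\alpha s}\|f\|_{W^*}^2+\beta s\|f\|^2 .
\]
Iterate this $n$ times with $s=t/n$. As $n\to\infty$ the Riemann sums converge, and
\[
\|\phi_t\|_{W^*}^2\leq\rme^{-\alpha t}\|\phi\|_{W^*}^2+\beta\int_0^t\rme^{-\alpha(t-s)}\|\phi_s\|^2\,ds .
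\]
This remains true with $\alpha$ replaced by $\nu=\min\{\alpha,2\lambda(1-\eta)\}$. By Fubini's theorem and~\eqref{eq:tail},
\[
\int_0^\infty\rme^{\nu s}\|\phi_s\|^2\,ds=I(0)+\nu\int_0^\infty\rme^{\nu s}I(s)\,ds
\leq\frac{\|\phi\|^2}{2\lambda-\nu}\leq\frac{\|\phi\|^2}{2\eta\lambda}.
\]
Using $m\beta=5\eta\lambda$ and Theorem~\ref{thm:plain}(i), we conclude that
\[
\rme^{\nu t}\|\phi_t\|_{mW^*+1}^2\leq m\|\phi\|_{W^*}^2+\left(\tfrac52+\rme\right)\|\phi\|^2\leq9\|\phi\|_{mW^*+1}^2 .\qedhere
\]
\end{proof}

\section{Scalings and Lyapunov functions}
\label{sec:scalings}

\subsection{The unweighted rate}

\begin{proof}[Proof of Theorem~\ref{thm:plain}(ii)]
The number $1/\lambda$ is a combination of $\gamma$, $1$ and $\gamma^{-1}$ with positive coefficients whose sum is $1/\overline\lambda$. It is thus at most $\max\{\gamma,\gamma^{-1}\}/\overline\lambda$.
\end{proof}

\subsection{An explicit Lyapunov function}

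We use the ansatz of~\cite{HM,BGH,CHSG}, but let its regularizing parameter grow with~$\gamma$. One computation then covers all frictions.

\begin{proof}[Proof of Theorem~\ref{thm:weighted}(ii)]
Set $\theta=1-\eta$ and $\kappa=2(d+2)$. By Assumption~\ref{ass:growth} there is $D\geq\kappa/\theta$, independent of $\gamma$, such that $\kappa|\nabla^2U|\leq\frac\theta4(|\nabla U|^2+D^2)$. Define
\[
D_\gamma=D\max\{1,\gamma\},\qquad
b=\frac{\kappa\nabla U}{|\nabla U|^2+D_\gamma^2},\qquad
\psi_\gamma=-\gamma\,p\cdot b,\qquad W^*=\rme^{\eta(H+\psi_\gamma)} .
\]
The Jacobian matrix of $b$ is
\[
\nabla b=\left(\mathrm{Id}-\frac{2\,\nabla U\otimes\nabla U}{|\nabla U|^2+D_\gamma^2}\right)\frac{\kappa\nabla^2U}{|\nabla U|^2+D_\gamma^2},
\]
and the first factor has norm at most $1$. Hence
\begin{equation}\label{eq:b}
|\nabla b|\leq\frac\theta4,\qquad \gamma|b|\leq\frac{\gamma\kappa}{2D_\gamma}\leq\frac\theta2 .
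\end{equation}
In particular $|\psi_\gamma|\leq|p|/2\leq\sqrt H$ and $|\nabla_pW^*|\leq(1+|p|)W^*$. So $W^*$ has compact sublevel sets, and $W^*+|\nabla_pW^*|$ is bounded by a multiple of $\rme^{(1-\theta/2)H}$.

The chain rule $L^*\rme^{\eta V}=\eta\,\rme^{\eta V}(L^*V+\eta\gamma|\nabla_pV|^2)$ gives
\begin{align*}
\frac{L^*W^*}{\eta\gamma W^*}
&=d-\theta|p|^2+p\cdot(\nabla b)p-b\cdot\nabla U+(1-2\eta)\gamma\,p\cdot b+\eta\gamma^2|b|^2\\
&\leq d+1-\frac\theta2|p|^2-\frac{\kappa|\nabla U|^2}{|\nabla U|^2+D_\gamma^2},
\end{align*}
where we used~\eqref{eq:b} and its consequence $\gamma|p\cdot b|\leq\frac\theta4(|p|^2+1)$. Let
\[
E_\gamma=\{|p|\leq D,\ |\nabla U|\leq D_\gamma\}.
\]
This set is compact in $\X$ by Assumption~\ref{ass:basic}, and nonempty because $U$ attains its minimum. Outside $E_\gamma$, one of the two subtracted terms is at least $\kappa/2=d+2$. Therefore
\[
L^*W^*\leq-\eta\gamma W^*+\beta\quad\text{on }\X,\qquad \beta=(d+2)\gamma\max_{E_\gamma}W^* .
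\]
For $\gamma\geq1$ the maximum is $\mathscr M_\gamma$. For $\gamma\leq1$ it is at most $\max_{E_1}\rme^{H+\sqrt H}$, which does not depend on~$\gamma$.
\end{proof}

\section{Auxiliary estimates and proof of Proposition~\ref{prop:key}}
\label{sec:aux}

\subsection{The overdamped generator}

The following lemma concerns functions of $q$ only. It is the only step in the proof of Theorem~\ref{thm:plain} where the growth of $\nabla^2U$ matters.

\begin{Lemma}\label{lem:OD}
We have $\rho>0$, and $\LOD\Cc(\OO)$ is dense among the centered functions of $L^2(d\muOD)$. For all $v\in\Cc(\OO)$,
\begin{equation}\label{eq:elliptic}
\rho\|\nabla v\|^2\leq\|\LOD v\|^2,\qquad
\|\nabla^2v\|^2\leq2\|\LOD v\|^2+\frac\sigma4\|\nabla v\|^2 .
\end{equation}
\end{Lemma}

\begin{proof}
Put $G=(|\nabla U|^2+\sigma)^{1/2}$. If $w$ is Lipschitz with compact support in $\OO$, integration by parts gives
\[
0\leq\|2\nabla w-w\nabla U\|^2=4\|\nabla w\|^2+\int w^2\left(2\Delta U-|\nabla U|^2\right)d\mu .
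\]
By~\eqref{eq:sigma} the bracket is at most $\sigma-G^2/2$, whence the Hardy inequality
\begin{equation}\label{eq:hardy}
\|Gw\|^2\leq8\|\nabla w\|^2+2\sigma\|w\|^2 .
\end{equation}

\emph{The Hessian bound.} Pairing $\nabla\LOD v=\LOD\nabla v-\nabla^2U\nabla v$ with $\nabla v$ gives Bochner's formula, the equality below. We then use~\eqref{eq:sigma}, and~\eqref{eq:hardy} for each $w=\partial_iv$:
\[
\|\nabla^2v\|^2=\|\LOD v\|^2-\langle\nabla v,\nabla^2U\nabla v\rangle
\leq\|\LOD v\|^2+\tfrac12\|\nabla^2v\|^2+\tfrac\sigma8\|\nabla v\|^2 .
\]
This is the second inequality in~\eqref{eq:elliptic}.

\emph{Self-adjointness.} Let $S$ be the closure in $L^2(d\muOD)$ of the nonnegative symmetric operator $(-\LOD,\Cc(\OO))$. It is self-adjoint provided $(\sigma-\LOD)\Cc(\OO)$ is dense~\cite[Theorem~X.26]{RS}. Let $u$ be orthogonal to this space. By interior elliptic regularity, $u$ is smooth and $\LOD u=\sigma u$. Multiply this equation by $\zeta^2u$, with $\zeta$ Lipschitz and compactly supported in $\OO$, and integrate by parts. We get $\|\nabla(\zeta u)\|^2+\sigma\|\zeta u\|^2=\|u\nabla\zeta\|^2$, so that, by~\eqref{eq:hardy},
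\[
\|G\zeta u\|^2\leq8\|u\nabla\zeta\|^2 .
\]
Take $\zeta=(1-U/n)_+/G$, for which $|\nabla\zeta|\leq\frac1n+|\nabla^2U|/G^2\leq\frac1n+\frac1{16}$. Letting $n\to\infty$ gives $\|u\|^2\leq\|u\|^2/32$. Thus $u=0$.

\emph{The spectral gap.} The set $\{v\in\Cc(\OO):\|v\|^2+\|\nabla v\|^2\leq1\}$ is precompact in $L^2(d\muOD)$. Indeed, Rellich's theorem applies locally, and the mass of $v^2$ outside $\OO_k$ is uniformly small for large $k$, by~\eqref{eq:hardy} and Assumption~\ref{ass:basic}(iv). So $S$ has discrete spectrum. Its kernel is the orthogonal complement of $\LOD\Cc(\OO)$, and hence contains the constants. It contains nothing else, because $\OO$ is connected and $\langle Sv,v\rangle=\|\nabla v\|^2$ extends to $\Dom(S)$ by closure. This proves the density claim and identifies $\rho$ as the smallest nonzero eigenvalue of~$S$. Finally, $\rho S\leq S^2$ gives the first inequality in~\eqref{eq:elliptic}.
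\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

Part~(i) is the classical reversibility of Langevin dynamics up to a flip of the momentum (see~\cite{LRS}). We check that singularities do not affect it.

\begin{proof}[Proof of part (i)]
Suppose first that $U$ is smooth on $\R^d$ and equals $|q|^2$ outside a ball. All derivatives of the drift are then bounded. For $f,g\in\Cc(\R^{2d})$, the functions $P_sf$ and $P_sg$ thus solve the backward equation classically, with spatial derivatives bounded on bounded time intervals. Integration by parts shows that $\langle P_sf,\Rev P_{t-s}g\rangle$ is constant in $s\in[0,t]$, so
\begin{equation}\label{eq:balance}
\langle P_tf,\Rev g\rangle=\langle f,\Rev P_tg\rangle .
\end{equation}
By the Markov property, the path measure $\int\PP_x(\cdot)\,\rme^{-H(x)}dx$ is then invariant under the reversal $(q_s,p_s)_{s\leq t}\mapsto(q_{t-s},-p_{t-s})_{s\leq t}$.

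A general $U$ agrees near $\overline{\OO_k}$ with a potential of this kind. The two path measures agree on the event $\{q_s\in\OO_k\text{ for all }s\leq t\}$, which is preserved by the reversal. By nonexplosion these events exhaust almost all paths as $k\to\infty$. So the invariance holds for $U$, and with it~\eqref{eq:balance} for all bounded measurable $f$ and $g$. Taking $g=1$ shows that $\mu$ is invariant. Jensen's inequality then makes $P_t$ a contraction, and~\eqref{eq:balance} gives $P_t^*=\Rev P_t\Rev$. Strong continuity holds on bounded continuous functions by continuity of the paths, hence on $L^2(d\mu)$.
\end{proof}

For the other two parts, let $\CC$ be the space of polynomials in $p$ with coefficients in $\Cc(\OO)$. It is dense in $L^2(d\mu)$ and stable under $\Rev$, $\Pi$, $\partial_{p_i}$ and the differential operator $L$. For $g\in\CC$, the martingale in It\^o's formula for the stationary process is therefore square integrable, and $P_tg-g=\int_0^tP_sLg\,ds$. Together with part~(i), this shows that
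\[
\CC\subset\Dom(L)\cap\Dom(L^*),
\]
and that the generator and its adjoint act on $\CC$ as $\pm\LH+\gamma\LOU$. We do not need $\CC$ to be a core. We use instead the device, familiar from monotone operators~\cite{Minty}, of applying dissipativity to $f$ plus a test function.

\begin{proof}[Proof of part (ii)]
Let $h\in\CC$ with $\Pi h=0$. The operator $\LOU$ multiplies Hermite polynomials of degree $n$ in $p$ by $-n$. So there is $g\in\CC$ with $\LOU g=h$ and $\|g\|\leq\|h\|$. Since $L$ generates contractions and $(L+L^*)g=2\gamma h$,
\[
0\geq\langle L(f+g),f+g\rangle=\langle Lf,f\rangle+2\gamma\langle f,h\rangle+\gamma\langle g,h\rangle
\geq\langle Lf,f\rangle+\gamma\left(2\langle f,h\rangle-\|h\|^2\right).
\]
Now let $h\to(1-\Pi)f$ in $L^2(d\mu)$.
\end{proof}

\begin{proof}[Proof of part (iii)]
For $v\in\Cc(\OO)$, the function $g=p\cdot\nabla v\in\CC$ satisfies
\[
L^*g=-\LOD v-r,\qquad r=\left(p\cdot(\nabla^2v)p-\Delta v\right)+\gamma\,p\cdot\nabla v .
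\]
Gaussian integration in $p$ gives $\Pi r=0$, $\|g\|=\|\nabla v\|$ and $\|r\|^2=2\|\nabla^2v\|^2+\gamma^2\|\nabla v\|^2$. By~\eqref{eq:elliptic},
\[
\|g\|\leq\rho^{-1/2}\|\LOD v\|,\qquad \|r\|\leq M\|\LOD v\|,\qquad M^2:=4+\frac{\gamma^2+\sigma/2}\rho .
\]
The identity $\langle Lf,g\rangle=\langle f,L^*g\rangle$ reads
\[
-\langle\Pi f,\LOD v\rangle=\langle Lf,g\rangle+\langle(1-\Pi)f,r\rangle .
\]
Since $\Pi f$ is centered, Lemma~\ref{lem:OD} allows us to let $\LOD v\to-\Pi f$. This yields
\[
\|\Pi f\|\leq\rho^{-1/2}\|Lf\|+M\|(1-\Pi)f\| .
\]
Recall that $\|f\|^2=\|\Pi f\|^2+\|(1-\Pi)f\|^2$, and that $\|(1-\Pi)f\|^2\leq\|f\|\|Lf\|/\gamma$ by part~(ii). The triangle inequality in $\R^2$ and Young's inequality give
\[
\|f\|\leq\frac{\|Lf\|}{\sqrt\rho}+\sqrt{1+M^2}\,\|(1-\Pi)f\|
\leq\frac{\|Lf\|}{\sqrt\rho}+\frac12\|f\|+\frac{1+M^2}{2\gamma}\|Lf\| .
\]
This is the claim, because $2/\sqrt\rho+(1+M^2)/\gamma=K$.
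\end{proof}

\begin{thebibliography}{99}

\bibitem{AAMN}
D.~Albritton, S.~Armstrong, J.-C. Mourrat and M.~Novack, \emph{Variational methods for the kinetic Fokker--Planck equation}, Anal. PDE \textbf{17} (2024), 1953--2010.

\bibitem{BGH}
F.~Baudoin, M.~Gordina and D.~P. Herzog, \emph{Gamma calculus beyond Villani and explicit convergence estimates for Langevin dynamics with singular potentials}, Arch. Ration. Mech. Anal. \textbf{241} (2021), 765--804.

\bibitem{BFLS}
\'E.~Bernard, M.~Fathi, A.~Levitt and G.~Stoltz, \emph{Hypocoercivity with Schur complements}, Ann. H. Lebesgue \textbf{5} (2022), 523--557.

\bibitem{CHSG}
E.~Camrud, D.~P. Herzog, G.~Stoltz and M.~Gordina, \emph{Weighted $L^2$-contractivity of Langevin dynamics with singular potentials}, Nonlinearity \textbf{35} (2022), 998--1035; arXiv:2104.10574.

\bibitem{CLW}
Y.~Cao, J.~Lu and L.~Wang, \emph{On explicit $L^2$-convergence rate estimate for underdamped Langevin dynamics}, Arch. Ration. Mech. Anal. \textbf{247} (2023), Paper No.~90.

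\bibitem{CGP}
Z.-Q. Chen, M.~Grothaus and O.~Pfohl, \emph{Hypocoercivity for Hamiltonian diffusions with singular drift}, arXiv:2607.02777 (2026).

\bibitem{Datko}
R.~Datko, \emph{Extending a theorem of A.~M. Liapunov to Hilbert space}, J. Math. Anal. Appl. \textbf{32} (1970), 610--616.

\bibitem{DMS}
J.~Dolbeault, C.~Mouhot and C.~Schmeiser, \emph{Hypocoercivity for linear kinetic equations conserving mass}, Trans. Amer. Math. Soc. \textbf{367} (2015), 3807--3828.

\bibitem{EGHLM}
A.~Eberle, A.~Guillin, L.~Hahn, F.~L\"orler and M.~Michel, \emph{Convergence of non-reversible Markov processes via lifting and flow Poincar\'e inequality}, arXiv:2503.04238 (2025).

\bibitem{EL}
A.~Eberle and F.~L\"orler, \emph{Relaxation times of non-reversible Markov processes}, arXiv:2607.10801 (2026).

\bibitem{FLL}
Z.~Fan, B.~Li and J.~Lu, \emph{Sharp hypocoercive convergence estimates for underdamped Langevin dynamics via the modified $L^2$ method}, arXiv:2604.10068 (2026).

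\bibitem{Herau}
F.~H\'erau, \emph{Hypocoercivity and exponential time decay for the linear inhomogeneous relaxation Boltzmann equation}, Asymptot. Anal. \textbf{46} (2006), 349--359.

\bibitem{HHS}
F.~H\'erau, M.~Hitrik and J.~Sj\"ostrand, \emph{Tunnel effect and symmetries for Kramers--Fokker--Planck type operators}, J. Inst. Math. Jussieu \textbf{10} (2011), 567--634.

\bibitem{HM}
D.~P. Herzog and J.~C. Mattingly, \emph{Ergodicity and Lyapunov functions for Langevin dynamics with singular potentials}, Comm. Pure Appl. Math. \textbf{72} (2019), 2231--2255.

\bibitem{Khas}
R.~Khasminskii, \emph{Stochastic Stability of Differential Equations}, 2nd ed., Springer, 2012.

\bibitem{LRS}
T.~Leli\`evre, M.~Rousset and G.~Stoltz, \emph{Free Energy Computations: A Mathematical Perspective}, Imperial College Press, 2010.

\bibitem{MSH}
J.~C. Mattingly, A.~M. Stuart and D.~J. Higham, \emph{Ergodicity for SDEs and approximations: locally Lipschitz vector fields and degenerate noise}, Stochastic Process. Appl. \textbf{101} (2002), 185--232.

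\bibitem{Minty}
G.~J. Minty, \emph{Monotone (nonlinear) operators in Hilbert space}, Duke Math. J. \textbf{29} (1962), 341--346.

\bibitem{RS}
M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics II: Fourier Analysis, Self-Adjointness}, Academic Press, 1975.

\bibitem{Sun}
L.~Sun, \emph{Optimal long-time derivative estimates for underdamped Langevin dynamics}, arXiv:2611.25961 (2026).

\bibitem{Talay}
D.~Talay, \emph{Stochastic Hamiltonian systems: exponential convergence to the invariant measure, and discretization by the implicit Euler scheme}, Markov Process. Related Fields \textbf{8} (2002), 163--198.

\bibitem{Villani}
C.~Villani, \emph{Hypocoercivity}, Mem. Amer. Math. Soc. \textbf{202} (2009), no.~950.

\bibitem{Wu}
L.~Wu, \emph{Large and moderate deviations and exponential convergence for stochastic damping Hamiltonian systems}, Stochastic Process. Appl. \textbf{91} (2001), 205--238.

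\bibitem{YWZ}
X.~Ye, Y.~Wang and Z.~Zhang, \emph{Asymptotic variance and quantitative central limit theorem for underdamped Langevin dynamics on Riemannian manifolds}, arXiv:2611.40263 (2026).

\end{thebibliography}

\end{document}
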